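\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{op}[theorem]{Open Problem}

\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{Existentially closed factors have no full tensor factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chifan, Drimbe and Ioana found an uncountable family of existentially closed II$_1$ factors which cannot be written as $A\ot B$ with $B$ a full II$_1$ factor. They conjectured that no existentially closed factor can be written in this way. We give a short proof of the conjecture, and hence of their theorem. The proof consists of applying Connes' spectral gap inequality twice.
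\end{abstract}

\maketitle

\section{Introduction}

A II$_1$ factor is \emph{prime} if it is not the tensor product of two II$_1$ factors. The first prime factors were found by Popa \cite{Po83}, and the first separable ones by Ge \cite{Ge98}. Ozawa's C$^*$-algebraic methods \cite{Oz04b} and Popa's spectral gap rigidity \cite{Po07} later made it possible to analyze the tensor decompositions of many factors built from groups and their actions.

Existentially closed factors, the analogues among tracial von Neumann algebras of algebraically closed fields, come with no such description. They absorb the hyperfinite II$_1$ factor $R$ tensorially \cite{GHS13}, so they are never prime, and one asks instead which tensor factors they can have. Atkinson, Goldbring and Kunnawalkam Elayavalli showed that they are never of the form $R\ot B$ with $B$ a full II$_1$ factor \cite[Propositions 6.2.11 and 6.3.2]{AGKE22}.

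Chifan, Drimbe and Ioana replaced $R$ by an arbitrary II$_1$ factor, for the existentially closed factors in a certain uncountable class $\mathcal{ET}$ \cite[Theorem 7.1]{CDI23b}. The members of $\mathcal{ET}$ are inductive limits of property (T) factors satisfying a strong form of primeness. Their construction rests on wreath-like products \cite{CIOS23,CDI23a} and on the Popa--Vaes dichotomy for normalizers \cite{PV14}. The proof of indecomposability then combines spectral gap with a bicommutant theorem of Goldbring, intertwining-by-bimodules and an analysis of finite index inclusions. The same conclusion is predicted for all existentially closed factors in \cite[Conjecture 7.5]{CDI23b}.

The goal of this note is to give a short proof of that conjecture, of which we know no earlier proof. We show in Theorem \ref{main} that \emph{no existentially closed II$_1$ factor has a full II$_1$ tensor factor}. This contains \cite[Theorem 7.1]{CDI23b} as a special case. Apart from textbook facts, the proof quotes only Connes' spectral gap characterization of fullness \cite{Co76}, which is also the starting point of the proof in \cite{CDI23b}. None of the other tools listed above is used.

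Here is the argument. Suppose that $P=A\ot B$ is existentially closed and $B$ is full. There is a finite set $F\subset B$ such that any element of $P$ which almost commutes with $F$ is close to $A$. Existential closedness provides a unitary $u\in P$ such that $uFu^*$ almost commutes with $F$. Thus $uFu^*$ is close to $A$, and so it almost commutes with \emph{every} unitary $w\in B$. In other words, $u^*wu$ almost commutes with $F$, and so it too is close to $A$. But $u^*wu$ becomes orthogonal to $A$ as $w$ tends weakly to $0$.

The first half of this argument comes from earlier work. The unitaries $u$, and their use as an obstruction to tensor decompositions, appear in \cite{AGKE22}. The closest precedent is the proof of \cite[Theorem 7.6]{CDI23b}, which combines them with a spectral gap inequality and covers the case $B=L(\Gamma)$ for a non-inner amenable group $\Gamma$. There the contradiction is extracted from the Fourier coefficients of $u$ along $\Gamma$. Our observation is that a second use of the same inequality, in the spirit of Popa's spectral gap rigidity \cite{Po07}, makes the group unnecessary.

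Section \ref{section.prelim} recalls the two ingredients, Section \ref{section.main} contains the proof and its consequences, and Section \ref{section.open} records a question which remains open.

\section{Preliminaries on von Neumann Algebras}\label{section.prelim}

\subsection{Terminology}
Let $(M,\tau)$ be a tracial von Neumann algebra. We write $\mathscr U(M)$ for its unitary group, $\|x\|_2=\tau(x^*x)^{1/2}$ and $[x,y]=xy-yx$. We fix a free ultrafilter $\omega$ on $\mathbb N$ and view $M$ inside its tracial ultrapower $M^\omega$ as the constant sequences. Every unitary in $M^\omega$ is represented by a sequence of unitaries in $M$: write it as $\exp(ih)$ with $h=h^*$ and lift $h$. All algebras other than ultrapowers are assumed to have separable predual.

We identify tracial von Neumann algebras $A$ and $B$ with the subalgebras $A\otimes 1$ and $1\otimes B$ of $A\ot B$. The conditional expectation $E_A:A\ot B\to A$ is given by $E_A(a\otimes b)=\tau(b)a$, and it extends to the orthogonal projection of $L^2(A\ot B)$ onto $L^2(A)$.

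\subsection{Full factors and spectral gap}
A II$_1$ factor $B$ is \emph{full} if $B'\cap B^\omega=\mathbb C1$ or, equivalently, if it does not have property Gamma.

\begin{theorem}[{\cite[Theorem 2.1]{Co76}}]\label{connes}
If $B$ is a full II$_1$ factor, then there are $b_1,\dots,b_k\in\mathscr U(B)$ and $C>0$ such that $\|x-\tau(x)1\|_2^2\leq C\sum_{i=1}^k\|[x,b_i]\|_2^2$, for all $x\in B$.
\end{theorem}

As is well known, it follows that for any tracial von Neumann algebra $A$ we have
\begin{equation}\label{gap}
\|x-E_A(x)\|_2^2\leq C\sum_{i=1}^k\|[x,b_i]\|_2^2,\quad\text{for all }x\in A\ot B.
\end{equation}
Indeed, by $\|\cdot\|_2$-density we may assume that $x$ is a finite sum $\sum_l a_l\otimes x_l$, where the $a_l\in A$ are orthonormal in $L^2(A)$ and $x_l\in B$. Then \eqref{gap} is the sum over $l$ of the inequalities given by Theorem \ref{connes} for the elements $x_l$.

\subsection{Existentially closed factors}
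A II$_1$ factor $P$ is \emph{existentially closed} if, for every tracial von Neumann algebra $N\supset P$, the inclusion $P\subset P^\omega$ extends to an embedding of $N$ into $P^\omega$ \cite{FGHS16}. As in \cite{CDI23b}, the class of these factors is denoted by $\mathcal E$. By definition, $\mathcal{ET}$ is a subclass of $\mathcal E$.

We need only one property of such factors, called inner asymptotic centrality in \cite{AGKE22}. It has its origins in the work of Sakai \cite{Sa68} and Zeller-Meier \cite{ZM69}. We include the proof.

\begin{lemma}[{\cite[Proposition 6.3.2]{AGKE22}}]\label{flip}
If $P\in\mathcal E$, then there are $u_n\in\mathscr U(P)$ such that $\lim_{n\to\omega}\|[u_nxu_n^*,y]\|_2=0$, for all $x,y\in P$.
\end{lemma}

\begin{proof}
Let $\mathbb Z/2\mathbb Z$ act on $P\ot P$ by the flip, and view $P=P\otimes 1$ inside $N=(P\ot P)\rtimes\mathbb Z/2\mathbb Z$. If $v\in N$ is the unitary implementing the flip, then $vPv^*=1\otimes P$ commutes with $P$. Extend the inclusion $P\subset P^\omega$ to $N$, and let $(u_n)_n$ be a sequence of unitaries representing the image of $v$.
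\end{proof}

\section{Tensor Indecomposability for Factors in Class $\mathcal E$}\label{section.main}

\begin{theorem}\label{main}
Let $A$ be a tracial von Neumann algebra and let $B$ be a full II$_1$ factor. Then $A\ot B$ is not isomorphic to any $P\in\mathcal E$.
\end{theorem}

\begin{proof}
Put $M=A\ot B$, and take $b_1,\dots,b_k\in\mathscr U(B)$ and $C>0$ satisfying \eqref{gap}. By Lemma \ref{flip}, it suffices to show that
\begin{equation}\label{key}
\sum_{i,j=1}^k\|[ub_iu^*,b_j]\|_2^2\geq\frac1{4C^2},\quad\text{for all }u\in\mathscr U(M).
\end{equation}

Fix $u\in\mathscr U(M)$ and put $c_i=ub_iu^*$. Any $w\in\mathscr U(B)$ commutes with $E_A(c_i)$, so
\[
\|[u^*wu,b_i]\|_2=\|[w,c_i]\|_2=\|[w,c_i-E_A(c_i)]\|_2\leq 2\|c_i-E_A(c_i)\|_2.
\]
Applying \eqref{gap} first to $u^*wu$ and then to each $c_i$, we get
\begin{equation}\label{twice}
\begin{split}
1-\|E_A(u^*wu)\|_2^2&=\|u^*wu-E_A(u^*wu)\|_2^2\\
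&\leq 4C\sum_{i=1}^k\|c_i-E_A(c_i)\|_2^2
\leq 4C^2\sum_{i,j=1}^k\|[c_i,b_j]\|_2^2.
\end{split}
\end{equation}

Since $B$ is a II$_1$ factor, it contains unitaries $w_n$ tending weakly to $0$, for instance the powers of a Haar unitary. They satisfy
\begin{equation}\label{mixing}
\lim_{n\to\infty}\|E_A(xw_ny)\|_2=0,\quad\text{for all }x,y\in M.
\end{equation}
Indeed, if $x=a\otimes b$ and $y=a'\otimes b'$, then $E_A(xw_ny)=\tau(bw_nb')aa'\to 0$. The general case follows by linearity and $\|\cdot\|_2$-approximation, one variable at a time, because $\|E_A(xw_ny)\|_2\leq\min\{\|x\|_2\|y\|,\|x\|\|y\|_2\}$.

Taking $w=w_n$ in \eqref{twice} and letting $n\to\infty$ proves \eqref{key}.
\end{proof}

\begin{remark}
Relation \eqref{mixing} is the familiar fact that no corner of $B$ embeds into $A$ inside $A\ot B$, in the sense of Popa \cite{Po06}. It is the only step which uses that $B$ is infinite dimensional.
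\end{remark}

We record two consequences. In \cite{CDI23b}, an uncountable family of examples is obtained by proving that every II$_1$ factor embeds into a member of $\mathcal{ET}$. We neither use nor reprove this fact, since Theorem \ref{main} allows us to take the whole class $\mathcal E$ as the family.

\begin{corollary}
Every II$_1$ factor embeds into an existentially closed II$_1$ factor with no full II$_1$ tensor factor. There are uncountably many pairwise non-isomorphic such factors.
\end{corollary}

\begin{proof}
Every II$_1$ factor embeds into a member of $\mathcal E$ \cite{GHS13,FGHS16}, so the first assertion follows from Theorem \ref{main}. If $\mathcal E$ had countably many isomorphism classes, the tensor product of a set of representatives would be a separable II$_1$ factor containing all separable II$_1$ factors. No such factor exists, by \cite{Oz04a}.
\end{proof}

The second consequence is that the obstruction persists in ultrapowers. This reflects the axiomatizability of the conclusion of Lemma \ref{flip}, due to Goldbring and Hart \cite[Proposition 4.8]{GH17}.

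\begin{corollary}
If $P\in\mathcal E$, $A$ is a tracial von Neumann algebra and $B$ is a full II$_1$ factor, then $P^\omega\ncong(A\ot B)^\omega$.
\end{corollary}

\begin{proof}
Since unitaries lift, \eqref{key} holds for all $u\in\mathscr U((A\ot B)^\omega)$. On the other hand, let $x_i=(x_{i,n})_n\in P^\omega$, for $1\leq i\leq k$. By Lemma \ref{flip}, for each $n$ there is $v_n\in\mathscr U(P)$ with $\|[v_nx_{i,n}v_n^*,x_{j,n}]\|_2<1/n$, for all $i,j$. Then $v=(v_n)_n\in\mathscr U(P^\omega)$ satisfies $[vx_iv^*,x_j]=0$, for all $i,j$. Hence no tuple in $P^\omega$ can be the image of $(b_1,\dots,b_k)$ under an isomorphism.
\end{proof}

\section{An Open Problem}\label{section.open}

Theorem \ref{main} says that every II$_1$ tensor factor of an existentially closed factor has property Gamma. Our argument does not decide whether more is true.

\begin{op}
Suppose that $A$ and $B$ are II$_1$ factors and $A\ot B\in\mathcal E$. Must $B$ be McDuff, that is, isomorphic to $B\ot R$?
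\end{op}

A positive answer in the case $A=R$ is predicted by \cite[Conjecture 7.10]{CDI23b}.

\end{document}
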